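\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Harmonic forms of generic metrics]{Harmonic forms of generic metrics are\\ transverse in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a multijet transversality theorem for harmonic forms of arbitrary degree on a closed manifold with a generic Riemannian metric. This answers a question of K.~Honda.
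\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hodge, a Riemannian metric $g$ on a closed manifold selects in every de Rham class $a$ a unique harmonic form $\alpha_g(a)$. The selection is global, and little is known about the pointwise behaviour of the selected form. In 1969, E.~Calabi \cite{Calabi} described the closed $1$-forms with nondegenerate zeros which are harmonic for \emph{some} metric; see \cite{Volkov} for arbitrary zeros. Our subject is the behaviour of harmonic forms for \emph{most} metrics.

For eigenfunctions of the Laplacian the corresponding theory was founded by K.~Uhlenbeck \cite{Uhlenbeck}, and it has recently been extended much further in \cite{ADLT}. Eigenforms on $3$-manifolds were treated in \cite{EP}. For self-dual harmonic $2$-forms in dimension four, a theorem of C.~Taubes (see \cite{LeBrun} and \cite{Honda}) says that the zeros are generically regular, so that they form circles.

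K.~Honda \cite[Question (B)]{Honda} asked the general question. If $g$ is generic, is the zero set of a harmonic $k$-form regular, and is the form transverse to the strata of $\Lambda^kT^*M$ defined by the action of $O(n)$? He proved such statements for $1$-forms and $2$-forms; the Hodge star carries them over to the complementary degrees. A version for $\mathbb Z/2$ harmonic $1$-forms is in \cite{Chen}. We know of no result for $3\le k\le n-3$. In these degrees the usual method, which is to show that evaluation at a point is a submersion on the space of metrics, breaks down: the evaluation map does have critical points (Remark \ref{rem:torus}).

We answer the question in all degrees, and also for jets of any order at any number of points. Throughout, $M$ is a closed connected oriented manifold of dimension $n\ge3$, and $1\le k\le n-1$. The space $\M$ of smooth metrics carries the $C^\infty$-topology, and \emph{generic} means outside a meagre subset of $\M$.

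Let $\HH^r$ be the set of $r$-jets, at points of $M$, of tuples $(g,\alpha^1,\dots,\alpha^b)$, where $g$ is a metric and the $\alpha^i$ are $k$-forms such that $d\alpha^i$ and $d^*_g\alpha^i$ have zero $(r-1)$-jet. For $r=0$ there is no condition. One case needs a convention. We speak of the \emph{definite case} if $n=2k$, $k$ is even, and the intersection form on $H^k(M,\R)$ is definite. We then orient $M$ so that this form is positive. All harmonic $k$-forms are then self-dual, and we add self-duality to the definition of $\HH^r$. In all cases $\HH^r$ is a manifold (Lemma \ref{lem:formal}).

\begin{theorem}\label{thm:main}
Let $a_1,\dots,a_b\in H^k(M,\R)$ be linearly independent, with $b=1$ if $n=2k$. Let $r\ge0$, $s\ge1$, and let $W$ be a submanifold of $(\HH^r)^s$. Then for generic $g$ the map
\[
(x_1,\dots,x_s)\longmapsto\Bigl(j^r_{x_j}\bigl(g,\alpha_g(a_1),\dots,\alpha_g(a_b)\bigr)\Bigr)_{j=1,\dots,s},
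\]
defined on the manifold of $s$-tuples of distinct points of $M$, is transverse to $W$.
\end{theorem}

Thus, outside the middle degree, a whole basis of harmonic forms is as generic as its differential equations permit. In the middle degree this is false for a basis, because the Hodge star maps harmonic $k$-forms to harmonic $k$-forms. There we treat one class at a time. The case $r=0$, $s=1$ gives the following.

\begin{corollary}\label{cor}
Let $a\in H^k(M,\R)$ be nonzero.
\begin{enumerate}
\item Given countably many $O(n)$-invariant submanifolds of $\Lambda^k\R^n$, for generic $g$ the form $\alpha_g(a)$ is transverse to all the associated subbundles of $\Lambda^kT^*M$. In particular, its zero set is regular. In the definite case the same holds inside the bundle of self-dual forms, for $SO(n)$-invariant submanifolds.
\item If $n\ge5$ and $2\le k\le n-2$, then $\alpha_g(a)$ has no zeros for an open dense set of metrics.
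\item Let $n\ne2k$, $b=b_k(M)$, $N=\binom nk$, and let $g$ be generic. The points at which the harmonic $k$-forms span a space of dimension $\rho$ form a submanifold of codimension $(b-\rho)(N-\rho)$. Hence no nonzero harmonic $k$-form has a zero if $b\le N-n$, and harmonic $k$-forms span every fibre if $b\ge N+n$. For example, the Albanese map is an immersion if $b_1(M)\ge2n$.
\end{enumerate}
\end{corollary}

The plan is to show that the critical points of the evaluation map are too rare to be met by a generic metric. In Section \ref{sec:layer} we compute the effect of changing the metric in a thin layer. It is nonlinear in the amplitude, and the higher order terms detect components of the form which the first variation misses. The formula is a version for $k$-forms of the laminate and thin inclusion formulas of the theory of composites \cite{Milton,BFV}. In Section \ref{sec:obs} we use many layers at once. Analytic dependence on the amplitudes carries the nondegeneracy of the model over to arbitrarily small perturbations. With one parameter, this device appears for instance in \cite{HMM}. The idea of discarding a set of large codimension on which linear transversality fails is used in \cite{Wendl} for holomorphic curves.

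The step from finitely many critical points to large codimension does not involve harmonic forms, and we state it separately.

\begin{theorem}\label{thm:zeros}
Let $B\subset\C^D$ be an open ball centred at $0$, and $P$ a manifold with $\dim P<D$. Let $\varphi(t,p)\in\C^D$ be smooth near $\overline B\times P$, holomorphic in $t$, and without zeros on $\partial B\times P$. Then the set of $t\in B\cap\R^D$ such that $\varphi(t,p)=0$ for some $p$ has measure zero in $\R^D$.
\end{theorem}

\section{Preliminaries}

A form on an open set is called \emph{harmonic} if it is closed and coclosed. We use the unique continuation theorem of \cite{AKS}: a harmonic form on a connected open set which vanishes to infinite order at a point is zero.

We also regard a $k$-form at a point as a function on the cone of decomposable $k$-vectors. A nonzero form gives a nonzero function. The complex coordinate ring of this cone is a graded unique factorization domain \cite[\S9.2]{Fulton}, and real points are Zariski dense in the cone. Consequently, nonzero forms are prime elements of this ring, and the product of two of them is a nonzero function.

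\subsection{Jets of harmonic forms}

Fix $g$ and $x$. Let $H^r_x$ be the space of $r$-jets at $x$ of $k$-forms $\alpha$ such that $d\alpha$ and $d^*\alpha$ have zero $(r-1)$-jet. It depends only on $j^r_xg$.

\begin{lemma}\label{lem:formal}
Every element of $H^r_x$ is the $r$-jet of a formal power series solution of $d\alpha=0$, $d^*\alpha=0$. The dimension of $H^r_x$ depends only on $n,k,r$. Hence $\HH^r$ is a vector bundle over the manifold of $r$-jets of metrics.
\end{lemma}

\begin{proof}
Take coordinates centred at $x$ in which $g(x)$ is Euclidean, and let $d_0^*$, $\Delta_0$ be the Euclidean operators. Let the polynomial form $\alpha$ represent an element of $H^r_x$, and let $\rho,\sigma$ be the parts of degree $r$ of $d\alpha$, $d^*\alpha$. Then $d\rho=0$ and $d_0^*\sigma=0$. By the Poincar\'e lemma and the surjectivity of $\Delta_0$ on polynomials, $\rho=d\Delta_0u$ and $\sigma=d_0^*\Delta_0u'$, with $k$-forms $u,u'$ homogeneous of degree $r+3$. The form $\alpha-d_0^*du-dd_0^*u'$ represents an element of $H^{r+1}_x$ with the same $r$-jet.

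So $H^{r+1}_x\to H^r_x$ is onto. Its kernel consists of the Euclidean harmonic forms which are homogeneous of degree $r+1$, and the claims follow by induction. In the definite case we apply the projection $\frac12(1+*)$, which preserves the equations. It shows that the self-dual jets form a subbundle, and that they extend to self-dual formal solutions.
\end{proof}

\subsection{Point functionals and their fields}

We write $(\cdot,\cdot)$ for the $L^2$-product of $g$, extended complex bilinearly, and extended to currents, that is, to forms with distributional coefficients. Let $G$ be the Green operator of the Hodge Laplacian, and let $\Pi=dd^*G$ be the orthogonal projection onto exact $k$-forms. It is a classical pseudodifferential operator of order $0$ with principal symbol
\begin{equation}\label{eq:symbol}
\pi(\xi)=|\xi|^{-2}\,\xi\wedge\iota_\xi .
\end{equation}
The kernel of the Laplacian has constant dimension. Therefore $G$, as an operator between Sobolev spaces of any order, depends continuously on $g$, and smoothly along smooth finite-dimensional families of metrics. We use this without further mention.

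A \emph{point functional} is a linear functional $\ell$ on smooth $k$-forms which depends only on jets of finite order at the points of a finite set $X$. Let $\ell^\sharp$ be the current with $(\ell^\sharp,\cdot)=\ell$, and put
\[
\gamma_g(\ell)=\Pi\ell^\sharp,\qquad u_g(a,\ell)=\alpha_g(a)+\gamma_g(\ell).
\]
Then $u=u_g(a,\ell)$ is the unique closed current in the class $a$ such that
\begin{equation}\label{eq:field}
(u,d\beta)=\ell(d\beta)\qquad\text{for all smooth }\beta .
\end{equation}
It is smooth and harmonic on the connected set $M\setminus X$.

We call $\ell$ \emph{trivial} for $g$ if it vanishes on all collections of formal harmonic forms at the points of $X$. In the definite case only self-dual formal forms are taken into account.

\begin{lemma}\label{lem:trivial}
Let $\gamma=\gamma_g(\ell)$. Suppose that on a nonempty open subset of $M\setminus X$ either $\gamma$ coincides with a harmonic form $\omega$ defined on all of $M$, or we are in the definite case and $\gamma=*\gamma$. Then $\ell$ is trivial.
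\end{lemma}

\begin{proof}
Put $\zeta=\gamma-\omega$, respectively $\zeta=\gamma-*\gamma$. By unique continuation, $\zeta$ is supported in $X$, so it acts on formal forms. The currents $\ell^\sharp-\gamma$, $\omega$ and $*\gamma$ are coclosed, hence so is $\ell^\sharp-\zeta$. Closed formal $k$-forms are exact, so $\ell^\sharp-\zeta$ annihilates them.

In the first case $\zeta$ is closed, so it annihilates coclosed formal $k$-forms, these being coexact. In the second case $\zeta$ is anti-self-dual, so it annihilates self-dual forms. In both cases $\ell$ is trivial.
\end{proof}

\subsection{Generic metrics}

Let $P$ be a finite-dimensional second countable manifold. We call a subset of $\M\times P$ \emph{negligible} if its projection to $\M$ is meagre. Since $\M\times P$ is second countable, a set is negligible as soon as it is negligible near each of its points.

\begin{lemma}\label{lem:sard}
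Let $\U\subset\M$ be open, and let $W$ be a submanifold of a manifold $Z$. Let $\Phi\colon\U\times P\to Z$ be smooth along finite-dimensional families of metrics, and continuous together with its derivative in $p$. Suppose that for a dense set of $g\in\U$ the differential of $\Phi$ at $(g,p)$ is onto for all $p$. Then $\Phi(g,\cdot)$ is transverse to $W$ for generic $g\in\U$.
\end{lemma}

\begin{proof}
Fix compact sets $K\subset P$ and $W'\subset W$. Transversality at all points of $K$ which are mapped to $W'$ is an open condition on $g$. If $g_0$ belongs to the given dense set, there are finitely many tensors $h_i$ such that $(c,p)\mapsto\Phi(g_0+\sum c_ih_i,p)$ is a submersion near $\{0\}\times K$. By the parametric transversality theorem, the condition holds for almost all small $c$. So it is also dense. Countably many $K$ and $W'$ cover $P$ and $W$.
\end{proof}

\section{On the effect of a thin layer}\label{sec:layer}

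Let $g'$ be a metric equal to $g$ outside a compact set $K$. Its $L^2$-product on $k$-forms is $((1+Q)\,\cdot\,,\cdot)$, where $Q$ is a field of endomorphisms supported in $K$. If $\|Q\|_\infty\le\frac12$, we put
\[
R=\sum_{m\ge0}(-1)^mQ(\Pi Q)^m .
\]
This operator is bounded on $L^2$, and it makes sense for complex $Q$ too. The form $Ru$ is supported in $K$ and depends only on $u|_K$.

Let $u=u_g(a,\ell)$, where the points of $\ell$ lie outside $K$. Then
\begin{equation}\label{eq:change}
u':=u_{g'}(a,\ell)=u-\Pi Ru,\qquad Qu'=Ru .
\end{equation}
Indeed, $Q(u-\Pi Ru)=Ru$ by the definition of $R$. Hence $((1+Q)(u-\Pi Ru),d\beta)=(u,d\beta)$, which is \eqref{eq:field} for $g'$. If $\ell'$ is another point functional, whose points avoid $K$ and the points of $\ell$, we obtain
\begin{equation}\label{eq:measure}
\ell'(u')=\ell'(u)-\bigl(\gamma_g(\ell'),Ru\bigr).
\end{equation}

\begin{remark}\label{rem:torus}
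Take the flat torus $T^7$ and $\alpha=dx^1\wedge dx^2\wedge dx^3$. By \eqref{eq:change}, the first variation of $\alpha$ is $-\Pi\dot Q\alpha$. Every monomial of $\dot Q\alpha$ contains at least two of the factors $dx^1,dx^2,dx^3$. The operator $\Pi$ is the Fourier multiplier \eqref{eq:symbol}, and it removes at most one of them. So no variation of the metric changes the coefficient of $dx^4\wedge dx^5\wedge dx^6$ to first order.
\end{remark}

Now let $(y^1,y')$ be coordinates centred at a point $y_0$. Let $\theta^1,\dots,\theta^n$ be an orthonormal coframe with $\theta^1$ proportional to $dy^1$, and let $e_1,\dots,e_n$ be the dual frame. For multi-indices $I$ of length $k$ we write $\theta^I$ and $e_I$ for the exterior products. In this basis $\pi_1=\pi(dy^1)$ is diagonal, with entries $\pi_I=1$ if $1\in I$ and $\pi_I=0$ otherwise. Let $\mu$ be the density of the Riemannian volume in the coordinates.

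\begin{lemma}\label{lem:layer}
Let $\widehat Q(\sigma,y')$ be a smooth compactly supported complex diagonal matrix with entries $|\widehat Q_I|\le\frac12$, whose support in $y'$ lies in the chart. Let $R_\delta$ correspond to $Q_\delta(y)=\widehat Q(y^1/\delta,y')$. Then for all forms $u,w$ which are smooth in the chart,
\[
\lim_{\delta\to0}\frac1\delta\,(w,R_\delta u)
=\int\sum_I\frac{\widehat Q_I}{1+\pi_I\widehat Q_I}\;
\bigl[u(e_I)\,w(e_I)\,\mu\bigr](0,y')\,d\sigma\,dy' .
\]
\end{lemma}

\begin{proof}
For a smooth compactly supported vector function $z(\sigma,y')$ of components in the basis $\theta^I$, put $U_\delta z=\delta^{-1/2}z(y^1/\delta,y')$. These forms are bounded in $L^2$ and tend weakly to $0$. The principal symbol of $\Pi-\pi_1$ vanishes on the multiples of $dy^1$. Hence, on forms supported in a fixed compact part of the chart,
\[
\Pi-\pi_1=B_0+\sum_{j\ge2}B_j\partial_j ,
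\]
where the $B_j$ have order $-1$ and so are compact on $L^2$. Since $\partial_jU_\delta z=U_\delta\partial_jz$ for $j\ge2$, we get $(\Pi-\pi_1)U_\delta z\to0$ in $L^2$.

We have $\delta^{-1/2}Q_\delta u=U_\delta\bigl(\widehat Q\,u(0,\cdot)\bigr)+o(1)$. By induction on $m$,
\[
\delta^{-1/2}Q_\delta(\Pi Q_\delta)^mu=U_\delta\bigl(\widehat Q(\pi_1\widehat Q)^mu(0,\cdot)\bigr)+o(1).
\]
The left side is supported in the layer, on which $u$ and $w$ have $L^2$-norms $O(\delta^{1/2})$. So we may pair with $\delta^{-1/2}w$ and pass to the limit. The $m$th term is bounded by $C2^{-m}$ uniformly in $\delta$, and summation over $m$ gives the formula.
\end{proof}

If $\tau$ is an even function of decomposable $k$-vectors, we write
\[
\widehat\tau(v)=\begin{cases}\tau(v),&n\ne2k,\\ \tau(v)-\tau(*v),&n=2k.\end{cases}
\]

\begin{proposition}\label{prop:model}
Let $u_\nu,w_\nu$ be finitely many real $k$-forms, smooth on a neighbourhood $V$ of $y_0$. Put $\tau(v)=\sum_\nu u_\nu(v)w_\nu(v)$, and suppose that $\widehat\tau$ is not identically zero over $y_0$. Let $D\ge1$. Then there are a nonconstant entire function $F$, a polydisc about $0\in\C^D$, and for all small $\delta>0$ a family $A_t$ of automorphisms of $TM$, $t\in\R^D$, with the following properties.
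\begin{enumerate}
\item $A_0=1$, the family extends holomorphically to all $t\in\C^D$, and $A_t=1$ outside a compact subset of $V$ independent of $t$.
\item The field $Q_t$ of the metric $g_t=g(A_t\cdot,A_t\cdot)$ is holomorphic in $t$, and $\|Q_t\|_\infty\le\frac14$ on the polydisc.
\item As $\delta\to0$, locally uniformly on the polydisc,
\[
\frac1\delta\sum_\nu(w_\nu,R_tu_\nu)\longrightarrow F(t_1)+\dots+F(t_D).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the coordinates and the frame so that $\widehat\tau(e_I)\ne0$ at $y_0$ for some $I$. Let $\chi(\sigma,y')\ge0$ be a nonzero smooth function supported where $|\sigma|<\frac12$ and $y'$ is small. Put
\[
\psi=\sum_{j=1}^Dt_j\,\chi(y^1/\delta-j,\,y'),\qquad A_te_i=\exp(2^i\psi)\,e_i .
\]
The terms of $\psi$ have disjoint supports. The field $1+Q_t$ is diagonal, with entries $e^{c_I\psi}$, where $c_I=\sum_{i\notin I}2^i-\sum_{i\in I}2^i$. This gives (1) and (2), with a polydisc independent of $\delta$.

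Put $\varepsilon_I=1-2\pi_I=\pm1$ and $\lambda_I=\varepsilon_Ic_I$. Then
\[
\frac{e^{c_I\psi}-1}{1+\pi_I(e^{c_I\psi}-1)}=\varepsilon_I\bigl(e^{\lambda_I\psi}-1\bigr).
\]
Lemma \ref{lem:layer} gives the pointwise limit in (3), with
\[
F(z)=\int\sum_I\varepsilon_I\bigl(e^{z\lambda_I\chi}-1\bigr)\,\bigl[\tau(e_I)\mu\bigr](0,y')\,d\sigma\,dy' .
\]
The functions of $t$ are holomorphic and uniformly bounded, so the convergence is locally uniform.

It remains to make $F$ nonconstant. The number $\lambda_I=2\pm4\pm\dots\pm2^n$ is nonzero and determines the unordered pair $\{I,I^c\}$. So the $\lambda_I$ are distinct, except that for $n=2k$ we have $\lambda_{I^c}=\lambda_I$ and $\varepsilon_{I^c}=-\varepsilon_I$. Also $e_{I^c}=\pm{*e_I}$. By the Vandermonde determinant, there is $m\ge1$ such that $\sum_I\varepsilon_I\lambda_I^m\tau(e_I)\ne0$ at $y_0$. If the support of $\chi$ in $y'$ is small enough, then $F^{(m)}(0)\ne0$.
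\end{proof}

\section{Observables of the layer-perturbed metrics}\label{sec:obs}

In a \emph{smooth family} of point functionals, the order is fixed, and the points and coefficients depend smoothly on $p\in P$.

\begin{definition}
A \emph{measurement} is a function $m(g,p)=\ell'_p\bigl(u_g(a,\ell_p)\bigr)$, where $\ell_p,\ell'_p$ are smooth families of point functionals with disjoint sets of points. The family $\ell_p$ may be absent. An \emph{observable} $f(g,p)$ is a polynomial in finitely many measurements $m_\nu=\ell'_\nu(u_\nu)$, with coefficients smooth in $p$. Let $X_p$ be the set of all points which occur in it.

The \emph{density} of $f$ at $(g,p)$ is the function
\[
\tau_f(v)=\sum_\nu\frac{\partial f}{\partial m_\nu}\;\gamma_g(\ell'_\nu)(v)\;u_\nu(v)
\]
of decomposable $k$-vectors $v$ over $M\setminus X_p$. The pair $(g,p)$ is \emph{critical} for $f$ if the derivative of $f(\cdot,p)$ at $g$ vanishes on all variations supported in $M\setminus X_p$.
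\end{definition}

By \eqref{eq:measure}, the derivative in such a direction is continuous in $(g,p)$. Hence the critical pairs form a closed set.

\begin{proposition}\label{prop:thin}
For every observable $f$, the set of critical pairs at which $\widehat\tau_f\not\equiv0$ is negligible.
\end{proposition}

\begin{proof}
Let $(g_0,p_0)$ be such a pair. Choose $y_0$ over which $\widehat\tau_f\not\equiv0$, and a neighbourhood $V$ of $y_0$ whose closure avoids $X_{p_0}$. Fix $D>\dim P$. Apply Proposition \ref{prop:model} to the metric $g_0$ and the forms $u_\nu$ and $w_\nu=\frac{\partial f}{\partial m_\nu}\gamma_{g_0}(\ell'_\nu)$, and write $g_t=g(A_t\cdot,A_t\cdot)$ for any metric $g$.

Formula \eqref{eq:measure} extends $f((g_0)_t,p_0)$ holomorphically to the polydisc. Each measurement changes by $O(\delta)$, so by the chain rule
\[
\delta^{-1}\bigl(f((g_0)_t,p_0)-f(g_0,p_0)\bigr)\longrightarrow-F(t_1)-\dots-F(t_D).
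\]
The zeros of the gradient of the limit are isolated, since $F'\not\equiv0$. So this gradient has no zeros on the boundary of some small ball $B$ centred at $0$. We now fix $\delta$ so small that the gradient of $f((g_0)_t,p_0)$ has no zeros on $\partial B$ either.

For $(g,p)$ near $(g_0,p_0)$, apply \eqref{eq:measure} with the base metric $g$. The field $Q$ which compares $g_t$ with $g$ is holomorphic in $t$, continuous in $g$, and of norm at most $\frac12$ on the polydisc. Hence $\varphi_g(t,p)=\partial_tf(g_t,p)$ is holomorphic in $t$, smooth in $(t,p)$, and continuous in $(g,t,p)$. It has no zeros on $\partial B$ for $(g,p)$ in some neighbourhood $\U\times P_0$ of $(g_0,p_0)$. We take $P_0$ so small that $X_p$ avoids $V$ for $p\in P_0$.

If $t\in B$ is real and $(g_t,p)$ is critical, then $\varphi_g(t,p)=0$. By Theorem \ref{thm:zeros}, for every $g\in\U$ there are arbitrarily small real $t$ such that $(g_t,p)$ is critical for no $p\in P_0$. Let $P_1\subset P_0$ be a compact neighbourhood of $p_0$. The set of $g\in\U$ such that $(g,p)$ is critical for some $p\in P_1$ is closed in $\U$, and we have shown that its interior is empty.
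\end{proof}

We now fix $r,s$ and $a_1,\dots,a_b$ as in Theorem \ref{thm:main}. Let $P$ be the manifold whose points $p$ consist of distinct points $x_1,\dots,x_s$ and functionals $\ell_1,\dots,\ell_b$ on the $r$-jets of $k$-forms at these points. Writing $\alpha^i=\alpha_g(a_i)$ and $\gamma^i=\gamma_g(\ell_i)$, we consider the observable
\begin{equation}\label{eq:f}
f(g,p)=\sum_{i=1}^b\ell_i(\alpha^i),\qquad\text{with density}\qquad\tau(v)=\sum_{i=1}^b\alpha^i(v)\gamma^i(v).
\end{equation}

\begin{proposition}\label{prop:density}
The set of pairs $(g,p)$ such that some $\ell_i$ is nontrivial for $g$ and $\widehat\tau\equiv0$ is negligible.
\end{proposition}

\begin{proof}[Proof for $n\ne2k$]
The idea is that the values of $\tau$ are observables themselves. Let $(g_0,p_0)$ belong to the set, let $X=X_{p_0}$, and fix $D>\dim P$. For a decomposable $k$-vector $v$ over a point of $M\setminus X$ put
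\[
\beta_v=\sum_i\bigl(\gamma^i(v)\,\alpha^i+\alpha^i(v)\,\gamma^i\bigr).
\]
This is a harmonic form on $M\setminus X$. If it is zero, then $\sum_i\alpha^i(v)\ell_i$ is trivial by Lemma \ref{lem:trivial}. The $c\in\R^b$ for which $\sum c_i\ell_i$ is trivial form a proper subspace. On the other hand, the $\alpha^i$ are linearly independent on every open set, so the vectors $(\alpha^i(v))_i$, with $v$ over any given open set, span $\R^b$. We can therefore choose $v_1,\dots,v_D$ over distinct points $y_1,\dots,y_D\notin X$ such that $\beta_j:=\beta_{v_j}\ne0$ for all $j$.

Near $(g_0,p_0)$ define
\[
\Psi(g,p)=\bigl(\tau(v_1),\dots,\tau(v_D)\bigr)\in\R^D .
\]
For a unit vector $c\in\R^D$, the function $c\cdot\Psi$ is an observable with parameters $(p,c)$. Let $\Gamma_j$ be the current $\gamma_{g_0}(\ell)$ for the functional $\ell$ of evaluation on $v_j$. The density of $c\cdot\Psi$ at $(g_0,p_0,c)$ is
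\begin{equation}\label{eq:second}
v\longmapsto\sum_jc_j\,\Gamma_j(v)\,\beta_j(v).
\end{equation}

We claim that \eqref{eq:second} is not identically zero. All terms other than the $j$th are smooth at $y_j$, so it suffices to show that $\Gamma_j(v)\beta_j(v)$ has no smooth extension to $y_j$. Use normal coordinates $y$ at $y_j$, with $v$ constant in these coordinates. Taking the inverse Fourier transform of \eqref{eq:symbol}, we get, with a constant $C\ne0$,
\[
\Gamma_j(v)=C|y|^{-n-2}q_v(y)+o(|y|^{-n}),\qquad
q_v(y)=k\langle v_j,v\rangle|y|^2-n\langle\iota_yv_j,\iota_yv\rangle .
\]
The quadratic polynomial $q_v$ is harmonic, and $q_{v_j}\ne0$ since $0<k<n$. The form $\beta_j$ vanishes to finite order at $y_j$. Its lowest Taylor term $\beta^0$ is a Euclidean harmonic form, so $\beta^0(v)$ is a harmonic polynomial. Choose a decomposable $v$ with $q_v\ne0$ and $\beta^0(v)\ne0$.

If $\Gamma_j(v)\beta_j(v)$ were smooth at $0$, its leading term $C|y|^{-n-2}q_v\,\beta^0(v)$ would be a polynomial. Then $|y|^2$ would divide $(q_v\,\beta^0(v))^2$. This is impossible, because $|y|^2$ is irreducible and divides no nonzero harmonic polynomial. The claim is proved.

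By continuity and compactness of the unit sphere, the density of $c\cdot\Psi$ is not identically zero for all unit $c$ and all $(g,p)$ in a neighbourhood $\U\times P_0$ of $(g_0,p_0)$. By Proposition \ref{prop:thin}, for generic $g\in\U$ no triple $(g,p,c)$ with $p\in P_0$ is critical. So the differential of $\Psi$ at $(g,p)$ is onto for all $p\in P_0$. By Lemma \ref{lem:sard}, for generic $g\in\U$ the map $\Psi(g,\cdot)$ is transverse to $0$. As $D>\dim P_0$, it has no zeros. In particular, $\tau\not\equiv0$ for all $p\in P_0$.
\end{proof}

\begin{proof}[Proof for $n=2k$]
Here $b=1$, and we drop the index $i$. The identity $\widehat\tau\equiv0$ reads
\begin{equation}\label{eq:middle}
\alpha(v)\,\gamma(v)=(*\alpha)(v)\,(*\gamma)(v)\qquad\text{for all decomposable }v .
\end{equation}
In the definite case $\alpha=*\alpha$. Then \eqref{eq:middle} gives $\gamma=*\gamma$ wherever $\alpha\ne0$, and $\ell$ is trivial by Lemma \ref{lem:trivial}. So the set in question is empty.

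Suppose that we are not in the definite case, and assume first that $\alpha\ne\pm{*\alpha}$. By unique continuation, $\alpha$ and $*\alpha$ are pointwise linearly independent on some ball in $M\setminus X_p$. At each point of the ball, unique factorization in \eqref{eq:middle} gives $*\gamma=h\alpha$ and $\gamma=h\,{*\alpha}$ for a number $h$, which depends smoothly on the point.

If $k$ is odd, then $**=-1$, and these equations force $h=0$. If $k$ is even, we differentiate them and get $dh\wedge\alpha=0$ and $dh\wedge*\alpha=0$. The last equation means $\iota_{\nabla h}\alpha=0$, so
\[
|dh|^2\alpha=\iota_{\nabla h}(dh\wedge\alpha)+dh\wedge\iota_{\nabla h}\alpha=0 .
\]
In both cases $h$ is constant, and $\ell$ is trivial by Lemma \ref{lem:trivial}.

It remains to show that the closed sets $\{g:\alpha=*\alpha\}$ and $\{g:\alpha=-{*\alpha}\}$ have empty interior. They are empty for odd $k$. For even $k$ the intersection form is indefinite, and by reversing the orientation it is enough to treat the first set.

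Let $g$ be an interior point of it, and let $\beta\ne0$ be an anti-self-dual $g$-harmonic form. For $g'$ near $g$, the form $\alpha'=\alpha_{g'}(a)$ is self-dual for $g'$, so
\[
((1+Q)\alpha',\beta)=\int\beta\wedge\alpha'=\int\beta\wedge\alpha=0 .
\]
By \eqref{eq:change} the left side equals $(\beta,R\alpha)$. Now the function $\tau(v)=\alpha(v)\beta(v)$ has $\widehat\tau=2\tau$, which is not identically zero over any point where neither $\alpha$ nor $\beta$ vanishes. Apply Proposition \ref{prop:model} with $D=1$. For each $\delta$, the holomorphic function $(\beta,R_t\alpha)$ vanishes for small real $t$, hence identically. Thus $F\equiv0$, a contradiction.
\end{proof}

\section{Genericity of transverse harmonic forms}

We first prove Theorem \ref{thm:zeros}, which does not depend on the preceding sections, and then the main results.

\subsection{Proof of Theorem \ref{thm:zeros}.}

We may assume that $P$ is connected. For each $p$, the zeros of $\varphi(\cdot,p)$ in $B$ form a compact analytic set, so there are finitely many of them. We use the logarithmic residue formula \cite[Chapter I]{AY}: for a function $h$ holomorphic near $\overline B$, the sum of the values of $h$ at these zeros, counted with multiplicities, equals
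\[
\int_{\partial B}h\cdot\varphi(\cdot,p)^*\omega ,
\]
where $\omega$ is the normalized Bochner--Martinelli form on $\C^D\setminus\{0\}$. The integral is smooth in $p$.

Taking $h=1$, we see that the number $N$ of zeros is constant. Taking $h=t_j^m$ and using Newton's identities, we see that the $j$th coordinates of the zeros are the roots of a monic polynomial $q_j(z,p)$ of degree $N$ in $z$, with coefficients smooth in $p$.

Let $\varphi(t,p)=0$ with $t$ real, and let $m_j$ be the multiplicity of the root $t_j$ of $q_j(\cdot,p)$. Regard $z$ as a real variable. Then the real or the imaginary part of $\partial_z^{m_j-1}q_j$, call it $\kappa_j$, satisfies
\[
\kappa_j(t_j,p)=0,\qquad\partial_z\kappa_j(t_j,p)\ne0\qquad(j=1,\dots,D).
\]
These conditions define a submanifold of $\R^D\times P$ of dimension $\dim P$. There are finitely many choices of the functions $\kappa_j$. So the real zeros lie in finitely many such submanifolds, whose projections to $\R^D$ have measure zero because $\dim P<D$. \qed

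\subsection{Proof of Theorem \ref{thm:main}.}

Let $\Phi(g,x_1,\dots,x_s)\in(\HH^r)^s$ be the map in the theorem. By Lemma \ref{lem:sard}, it suffices to show that for generic $g$ the differential of $\Phi$ is onto at all $(x_1,\dots,x_s)$.

By Lemma \ref{lem:formal}, $(\HH^r)^s$ is a vector bundle over the manifold of $s$-tuples of $r$-jets of metrics. Moving the distinct points $x_j$ and varying the metric near them produces all tangent vectors of the base. Variations of the metric supported away from the points produce vectors tangent to the fibre.

Suppose that the latter do not span the fibre. Then there are functionals $\ell_1,\dots,\ell_b$ on $r$-jets at $x_1,\dots,x_s$ which together annihilate these vectors, but not the whole fibre. The resulting pair $(g,p)$ is critical for the observable \eqref{eq:f}, and by Lemma \ref{lem:formal} some $\ell_i$ is nontrivial for $g$. The pairs of this kind with $\widehat\tau\not\equiv0$ form a negligible set by Proposition \ref{prop:thin}. Those with $\widehat\tau\equiv0$ form a negligible set by Proposition \ref{prop:density}. So for generic $g$ no such pair exists. \qed

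\subsection{Proof of Corollary \ref{cor}.}

Take $r=0$ and $s=1$. An invariant submanifold $\Sigma$ defines a submanifold $W\subset\HH^0$, consisting of the pairs $(g_x,\alpha_x)$ such that the components of $\alpha_x$ in an oriented $g_x$-orthonormal frame lie in $\Sigma$. Transversality to $W$ means that the component function of $\alpha_g(a)$ in a local orthonormal frame is transverse to $\Sigma$. This gives (1).

In (2), the bundle in which the form takes values has rank $\binom nk$, or $\frac12\binom nk$ in the definite case, where $n\ge8$. This rank exceeds $n$, so a regular zero set is empty. Having no zeros is an open condition on $g$.

For (3), take a basis of $H^k(M,\R)$, and let $W$ consist of the $b$-tuples of rank $\rho$. Its codimension is $(b-\rho)(N-\rho)$. If the rank is not maximal, this number is at least $|b-N|+1$, which exceeds $n$ when $|b-N|\ge n$. Finally, the differential of the Albanese map is given by a basis of harmonic $1$-forms. \qed

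\begin{remark}
For $r\ge1$ one cannot in general replace $\HH^r$ by the space of jets of metrics and closed forms. Indeed, the equation $d^*\alpha=0$ imposes $\binom n{k-1}$ independent linear conditions on the $1$-jet of a closed $k$-form, while the $1$-jet of the metric at a point has $\frac12n(n+1)^2$ parameters. If the first number is larger, almost no $1$-jet of a closed form is harmonic for any metric.
\end{remark}

\end{document}
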